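\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand\lam{\lambda}
\newcommand\vac{\varnothing}
\newcommand\hG{\hat G}
\newcommand\hD{\hat D}
\newcommand\bQ{\bar Q}
\newcommand\sfa{\mathsf a}
\newcommand\sfb{\mathsf b}
\newcommand\sfn{\mathsf n}
\newcommand\sfv{\mathsf v}
\newcommand\sfA{\mathsf A}
\newcommand\sfB{\mathsf B}
\newcommand\sfC{\mathsf C}
\newcommand\sfD{\mathsf D}
\newcommand\sfE{\mathsf E}
\newcommand\sfF{\mathsf F}
\newcommand\sfH{\mathsf H}
\newcommand\sfR{\mathsf R}
\newcommand\sfS{\mathsf S}
\newcommand\sfT{\mathsf T}
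\newcommand\sfV{\mathsf V}
\newcommand\sfW{\mathsf W}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Res{\operatorname{Res}}
\newcommand\DIM{U_{q,t}(\hat{\hat{\mathfrak{gl}}}_1)}
\newcommand{\ev}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{Gauge transformations for $q,t$-matrix models and Seiberg--Witten wall-crossing in the quantum toroidal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superintegrable $q,t$-matrix models are governed by recursion operators in the quantum toroidal $\mathfrak{gl}_1$ algebra. Some of these are known to be conjugate to a Macdonald operator by an explicit gauge transformation, but no such formula was available for the models of Jacobi type. We construct the gauge transformation in all cases. It is built from an infinite ordered product of plethystic exponentials. This product is one half of a two-parameter deformation of the Kontsevich--Soibelman wall-crossing formula for pure $SU(2)$ Seiberg--Witten theory, which we prove. The vector multiplet contributes a factor whose exponent is quadratic in the generators, and this factor governs the norms of the orthogonal polynomials. As a consequence, we prove the orthogonality conjecture of Cassia and Mishnyakov and answer their question on big $q$-Jacobi polynomials. Finally, we show that the same product gives the Koornwinder polynomials, and that their bispectral algebra of type $BC$ is realized by operators of type $A$.
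\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The objects of this paper are the normalized averages
\be\label{eq:average}
 \ev{f}^w=\frac1{\mathsf Z^w}\oint\prod_{i=1}^N \mathrm dx_i\,
 \prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\,
 \prod_{i=1}^N x_i^{\frac{\log t}{\log q}(N-1)}w(x_i)\;f(x_1,\dots,x_N)
\ee
of symmetric polynomials $f$. Cassia and Mishnyakov \cite{CM} gave a list of ten weights $w$, labeled (SI.1)--(SI.10), for which the averages of the Macdonald polynomials $P_\lam$ factorize; see also \cite{LWYZ}. Their method combines the $q,t$-Virasoro constraints into one \emph{recursion operator} $\hat\sfA^w$ in the Fock representation of $\DIM$.

For the first six weights they found a \emph{gauge transformation} $\hG_w$ such that
\be\label{eq:gauge-intro}
 \hat\sfA^w=\hG_w\cdot(\text{Macdonald operator})\cdot\hG_w^{-1}\,.
\ee
They conjectured that the functions $(\hG_w^\perp)^{-1}P_\lam$ are then the orthogonal polynomials of the model. For the other four weights no gauge transformation was found. These include the generic member of the family, whose orthogonal polynomials are the multivariable big $q$-Jacobi polynomials, and finding the operator in this case is posed as a problem in \cite[Section~6.2]{CM}.

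The answer turns out to be an infinite product. Let $\sfT$ be the framing operator, and put
\be\label{eq:E}
 \sfE(u)=\exp\Big(\sum_{k\geq1}\frac{u^kp_k}{k(1-q^k)}\Big)\,,
 \qquad
 \sfE_j(u)=\sfT^j\,\sfE(u)\,\sfT^{-j}\,.
\ee
All of our results concern the operator
\be\label{eq:R}
 \sfR_\omega(u)=\sfE_1(u)\,\sfE_3(\omega u)\,\sfE_5(\omega^2u)\cdots\,.
\ee

The labels in \eqref{eq:R} are the charges of a tower of dyons in pure $SU(2)$ gauge theory. Our first result, Theorem~\ref{thm:SW}, makes this precise. With $\sfF_j$ the suitably normalized adjoint of $\sfE_j$, we prove that
\be\label{eq:SW-intro}
 \sfF_1(v)\,\sfE_1(u)=\sfE_1(u)\,\sfE_3(u^2v)\,\sfE_5(u^3v^2)\cdots\;\sfV\;\cdots
 \sfF_5(u^2v^3)\,\sfF_3(uv^2)\,\sfF_1(v)\,,
\ee
where $\sfV$ is an explicit operator which is diagonal on Macdonald functions. Unlike the other factors, $\sfV$ has an exponent which is quadratic in the generators when $t\neq q$. The quadratic terms are labeled by the roots $e_i+e_j$, and this is how a root system of type $BC$ arises in an algebra of type $A$. The existence of such a formula is not automatic: for $t\ne q$ there is no analogue when the pairing of the two charges is larger than $2$ (Proposition~\ref{prop:wild}).

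Our second result, Theorem~\ref{thm:models}, gives one formula for the gauge transformations of all ten models. It shows that they produce the orthogonal polynomials, with norms given by $\sfV$ times a product over boxes. This proves the conjecture and solves the problem of \cite{CM}. It also extends the operator form of the Cherednik--Macdonald--Mehta identity from refined Chern--Simons theory to every model in the list.

Our third result, Theorem~\ref{thm:K}, reaches the top of the $q$-Askey scheme, which lies beyond the integrals \eqref{eq:average}. The values of Okounkov's $BC$-type interpolation polynomials are matrix elements of $\sfR^{-1}$, and the Koornwinder polynomials are obtained from two copies of $\sfR$. Moreover, multiplication by $BC$-symmetric polynomials and the commuting difference operators of van Diejen both become \emph{finite} products of type $A$ operators.

Several ingredients are known. For quantum dilogarithms, \eqref{eq:SW-intro} is the wall-crossing formula of the Kronecker quiver \cite{KS,DGS}. Its analogue for charges of pairing $1$ in $\DIM$ is the five-term relation of Garsia and Mellit \cite{GM}, and wall-crossing in the skein setting $t=q$ is studied in \cite{HSZ,ELPS}. The idea of treating a Toda Hamiltonian, its Dehn twist and its Baxter operator as sequences of mutations is taken from the cluster approach of Schrader and Shapiro \cite{SS}. The big $q$-Jacobi polynomials, their difference operator and their norms are due to Stokman \cite{St1,St2}, and their stable limit was studied by Olshanski \cite{Ol}. The Al-Salam--Carlitz case of the conjecture is due to Baker and Forrester \cite{BF}, and the Chern--Simons case follows from \cite{GHT}, as explained in \cite{CM}. For Koornwinder polynomials we rely on the binomial formula of Okounkov \cite{Ok} and Rains \cite{Ra}. What is new here is the product \eqref{eq:R}, the identity \eqref{eq:SW-intro}, and the operator formulas which follow from them. Models with more than two flavors are not treated.

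\paragraph{\textbf{Outline of the paper}}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:R} we show that $\sfR$ diagonalizes a Toda-type element of the algebra, and we compute its Pieri rule. Section~\ref{sec:wall} contains the wall-crossing formula. We apply these results to matrix models in Section~\ref{sec:models} and to Koornwinder polynomials in Section~\ref{sec:K}. Appendix~\ref{app} rewrites some difference operators in terms of power sums.

\section{Preliminaries on symmetric functions and the Fock representation}
\label{sec:prelim}

Throughout, $q$ and $t$ are generic, and
\be
 q_1=q\,,\qquad q_2=t^{-1}\,,\qquad q_3=t/q\,,\q\quad \gamma=(1-q_1)(1-q_2)\,.
\ee
Let $\Lambda$ be the ring of symmetric functions, with Macdonald basis $P_\lam$ and scalar product $\langle P_\lam,P_\mu\rangle_{q,t}=b_\lam^{-1}\delta_{\lam,\mu}$ \cite{Mac}. The adjoint of an operator $A$ is $A^\perp$, so that $p_k^\perp=k\frac{1-q^k}{1-t^k}\partial_{p_k}$. We also use the anti-involution
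\be
 A^\dagger=t^{-\hD}A^\perp t^{\hD}\,,
\ee
where $\hD$ is the degree operator. We write $[P_\nu]f$ for the coefficient of $P_\nu$ in $f$, and call $[P_\nu]AP_\lam$ an \emph{entry} of $A$. Operators which raise the degree take values in the completion of $\Lambda$.

We identify the box $(i,j)$ of a partition with its content $\chi=q^{j-1}t^{1-i}$. In plethystic notation, with $\Exp[A]=\exp\sum_kp_k[A]/k$, we put
\be
 x_\lam=1-\gamma\sum_{\chi\in\lam}\chi\,,
 \qquad
 \Psi_\lam(z)=\Exp\big[(1-q_3)x_\lam/z\big]\,.
\ee
The rational function $\Psi_\lam$ is regular at $0$ and $\infty$, and its poles are the addable and removable boxes of $\lam$. Adding a box $x$ multiplies it by $\zeta(x/z)$, where
\be\label{eq:zeta}
 \zeta(s)=\prod_{i=1}^3\frac{1-q_i^{-1}s}{1-q_is}
 =1-\gamma(1-q_3)\frac{s(1+s)}{\prod_{i=1}^3(1-q_is)}\,.
\ee

For a function $f(z)$, let $\sfC_f$ be the operator with $\sfC_fP_\lam=\prod_{\chi\in\lam}f(\chi)\,P_\lam$. In particular,
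\be
 \sfT=\sfC_z\,,\qquad \Delta^\pm(y)=\sfC_{1-yz^{\pm1}}\,.
\ee
Suppose the entries of $A$ vanish unless $\nu\supseteq\lam$, as is the case for $\sfE_j(u)$. Then $\sfC_fA\,\sfC_f^{-1}$ is obtained by multiplying each entry by $\prod_{\chi\in\nu/\lam}f(\chi)$. We use this as the definition when $f$ vanishes at some box.

The algebra $\DIM$ acts on $\Lambda$ through the power sums, their adjoints, and the currents
\be
 x^\pm(z)=\sum_{k\in\mathbb Z}x^\pm_kz^{-k}
 =\exp\Big(\sum_{k\geq1}(1-t^{\mp k})z^k\frac{p_k}{k}\Big)
 \exp\Big(-\sum_{k\geq1}(1-q^{\pm k})z^{-k}\partial_{p_k}\Big)\,.
\ee
The zero modes $x_0^+$ and $x_0^-$ are diagonal on $P_\lam$. Their eigenvalues are $x_\lam$ and its image under $(q,t)\mapsto(q^{-1},t^{-1})$. We rescale them as
\be
 \sfn_+=-\frac{x_0^+}{\gamma}\,,\qquad \sfn_-=-\frac{x_0^-}{q_3\gamma}\,,
\ee
so that adding a box $\chi$ increases the eigenvalue of $\sfn_\pm$ by $\chi^{\pm1}$. The operators which add or remove one box are
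\be
 \sfa[f]=\sfC_f\,\frac{p_1}{1-q}\,\sfC_f^{-1}\,,\qquad
 \sfb[f]=\sfa[f]^\dagger\,,\qquad \sfa_j=\sfa[z^j]\,,\qquad\sfb_j=\sfb[z^j]\,.
\ee
They are linear in $f$. Commuting $x_0^\pm$ with $p_1$ and $\partial_{p_1}$ gives
\be\label{eq:modes}
 x^+_{-1}=\gamma\,\sfa_1\,,\qquad x^-_{-1}=-t\gamma\,\sfa_{-1}\,,\qquad
 x^+_{1}=\gamma\,\sfb_1\,,\qquad x^-_{1}=-q^{-1}\gamma\,\sfb_{-1}\,.
\ee
We will use one standard fact about this representation \cite{FT,SV} (see \cite{BCS} for a recent account). The commutator $[\sfb[f],\sfa_0]$ is diagonal, with eigenvalue
\be\label{eq:comm}
 -\frac1{\gamma(1-q_3)}\sum_{z\,:\,\Psi_\lam(z)=\infty}\Res\;f(z)\Psi_\lam(z)\frac{\mathrm dz}{z}
\ee
on $P_\lam$. Each entry involves only finitely many values of $f$. Therefore \eqref{eq:comm} holds for every rational function $f$ which is regular at the contents.

Finally, let $\sfF_j(v)=\sfE_j(v)^\dagger$. Note that $\sfE_j(u)=1+u\sfa_j+\dots$ commutes with $\sfa_j$.

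\begin{lemma}\label{lem:rel}
For all $j\in\mathbb Z$,
\begin{align}
 \sfE_j(u)\,\sfn_-&=(\sfn_--u\,\sfa_{j-1})\,\sfE_j(u)\,,\label{eq:r1}\\
 \sfn_+\,\sfE_j(u)&=\sfE_j(u)\,(\sfn_++u\,\sfa_{j+1})\,,\label{eq:r2}\\
 \sfb_{1-j}\,\sfE_j(u)&=\sfE_j(u)\,(\sfb_{1-j}+u\,\sfn_+)\,.\label{eq:r3}
\end{align}
\end{lemma}
\begin{proof}
The definitions give
\[
 \sfE(u)^{-1}x^+(z)\,\sfE(u)=\Big(1-\frac uz\Big)x^+(z)\,,\qquad
 \sfE(u)\,x^-(z)\,\sfE(u)^{-1}=\Big(1-\frac u{qz}\Big)x^-(z)\,.
\]
Take the coefficients of $z^0$ and $z^{-1}$ in the first identity and of $z^0$ in the second. By \eqref{eq:modes} this is the case $j=0$. The general case follows by conjugating with $\sfT^j$.
\end{proof}

\section{An infinite product of plethystic exponentials}
\label{sec:R}

\subsection{Diagonalization}
Let $e(z)=z^{-1}-\omega z$, and define
\be
 \sfH^\circ=\sfn_--\omega\,\sfn_+\,,\qquad
 \sfH_\omega(u)=\sfH^\circ-u\,\sfa_0\,,\qquad
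 \sfD=\omega^{\hD}\,\sfT^2\,.
\ee
Adding a box $\chi$ increases the eigenvalue of $\sfH^\circ$ by $e(\chi)$. We call $\omega$ \emph{generic} if these eigenvalues are distinct. The value $\omega=0$ is generic.

\begin{theorem}\label{thm:R}
The entries of the product $\sfR=\sfR_\omega(u)$ in \eqref{eq:R} converge as power series in $\omega$. They are rational functions, regular at generic $\omega$. Moreover,
\begin{align}
 \sfR\,\sfH^\circ\,\sfR^{-1}&=\sfH_\omega(u)\,,\label{eq:diag}\\
 \sfR\,\sfD\,\sfR^{-1}&=\sfE_1(u)\,\sfD\,,\label{eq:dehn}\\
 \sfR\,\frac{\Delta^+(\omega y)}{\Delta^-(y)}\,\sfR^{-1}
 &=\Delta^-(y)^{-1}\,\sfE(-uy)\,\Delta^+(\omega y)=:\sfB_\omega(y;u)\,,\label{eq:baxter}\\
 \sfR\cdot1&=\sfT\,\Delta^+(\omega)^{-1}\,\sfE(u)\cdot1\,.\label{eq:vacuum}
\end{align}
\end{theorem}

\begin{proof}
Convergence is clear, since $\sfE_{2k+1}(\omega^ku)=1+O(\omega^k)$. Combining \eqref{eq:r1} and \eqref{eq:r2} gives
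\be\label{eq:step}
 (\sfH^\circ-u\,\sfa_{j-1})\,\sfE_j(u)=\sfE_j(u)\,(\sfH^\circ-\omega u\,\sfa_{j+1})\,.
\ee
Thus moving $\sfH_\omega(u)$ through the first $k$ factors of $\sfR$ turns it into $\sfH^\circ-\omega^ku\,\sfa_{2k}$. Letting $k\to\infty$ proves \eqref{eq:diag}. This equation determines the entries of $\sfR$ recursively, dividing only by differences of eigenvalues of $\sfH^\circ$, which proves rationality. Equation \eqref{eq:dehn} follows from $\sfD\,\sfE_j(u)\,\sfD^{-1}=\sfE_{j+2}(\omega u)$.

Next, use \eqref{eq:step} with $j=0$ and with $-uy$ in place of $u$. Since $\sfa_0$ commutes with $\sfE$, we get
\[
 \big(\sfH^\circ-u\,\sfa[1-y/z]\big)\,\sfE(-uy)=\sfE(-uy)\,\big(\sfH^\circ-u\,\sfa[1-\omega yz]\big)\,.
\]
The two brackets are the conjugates of $\sfH_\omega(u)$ by $\Delta^-(y)$ and by $\Delta^+(\omega y)$. Hence $\sfB_\omega(y;u)$ commutes with $\sfH_\omega(u)$. It follows that $\sfR^{-1}\sfB_\omega(y;u)\sfR$ commutes with $\sfH^\circ$, so it is diagonal. It is then equal to the degree-preserving part of $\sfB_\omega(y;u)$, which proves \eqref{eq:baxter}.

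Finally, put $y=\omega^{-1}$ in \eqref{eq:baxter} and apply both sides to $\sfR\cdot1$. The operator $\Delta^+(1)$ is the projector onto constants, so $\sfR\cdot1=\Delta^-(\omega^{-1})^{-1}\sfE(-u/\omega)\cdot1$. This is \eqref{eq:vacuum}.
\end{proof}

\subsection{The Pieri rule}
For an addable box $x$ of $\lam$, define
\be\label{eq:v}
 \sfv_\lam(x)=\frac{\Psi_\lam\big(1/(\omega x)\big)}{(1-\omega x^2)\prod_{i=1}^3(1-q_i\omega x^2)}\,.
\ee
The following computation is the source of all the product formulas below.

\begin{lemma}\label{lem:pieri}
Let $F$ be a Laurent polynomial. Let $\ell(F)$ be the entry $[P_{\lam+x}]\,\sfR^{-1}\sfb[F]\,\sfR\,P_\lam$ divided by $[P_{\lam+x}]\,\sfa_0P_\lam$. Then
\be\label{eq:ell}
 \ell(F)=\frac{u^2x^3}{1-\omega x^2}\sum\Res\;
 \frac{F(z)\,\Psi_\lam(z)\,\mathrm dz}{z^2(1-\omega xz)\prod_{i=1}^3(1-q_ix/z)}\,,
\ee
where the sum is over all poles other than $0$, $\infty$ and $1/(\omega x)$. In particular, if $\omega\neq0$ and $F=\sum_{j=-1}^2F_jz^j$, then
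\be\label{eq:ell2}
 \ell(F)=u^2\,\omega x^4\,F\big(1/(\omega x)\big)\,\sfv_\lam(x)-\frac{u^2F_2\,x}{\omega\,e(x)}\,.
\ee
\end{lemma}

\begin{proof}
Put $\psi[f]=[\sfb[f],\sfa_0]$. Then $[\sfb[f],\sfH_\omega(u)]=\sfb[fe]-u\,\psi[f]$. Conjugating by $\sfR$ and using \eqref{eq:diag}, we obtain
\[
 \big[\sfR^{-1}\sfb[f]\,\sfR\,,\,\sfH^\circ\big]=\sfR^{-1}\sfb[fe]\,\sfR-u\,\sfR^{-1}\psi[f]\,\sfR\,.
\]
The degree one part of $\sfR$ is $u\,\sfa[1/e]$. Taking the entry from $\lam$ to $\lam+x$ therefore gives
\[
 \ell\big(f\cdot(e+e(x))\big)=\frac{u^2}{e(x)}\big(\psi[f]_{\lam+x}-\psi[f]_\lam\big)\,,
\]
where subscripts denote eigenvalues. We choose
\[
 f(z)=\frac{F(z)}{e(z)+e(x)}=\frac{xz\,F(z)}{(z+x)(1-\omega xz)}\,,
\]
which is regular at all contents. By \eqref{eq:comm}, the difference of eigenvalues is a sum of residues of $f(z)\Psi_\lam(z)(\zeta(x/z)-1)/z$. By \eqref{eq:zeta}, the factor $z+x$ cancels, and we obtain \eqref{eq:ell}.

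If $F=\sum_{j=-1}^2F_jz^j$, the form in \eqref{eq:ell} is regular at $z=0$. Its residues at $1/(\omega x)$ and at $\infty$ give the two terms of \eqref{eq:ell2}.
\end{proof}

\section{Wall-crossing}
\label{sec:wall}

In this section $u$ and $v$ are formal variables and $\omega=uv$. We regard $\sfE_j$ and $\sfF_j$ as carrying the charges $(1,j)$ and $(-1,j)$, where the first coordinate is the degree.

\begin{theorem}\label{thm:SW}
The identity \eqref{eq:SW-intro} holds, that is,
\be\label{eq:SW}
 \sfF_1(v)\,\sfE_1(u)=\sfR_\omega(u)\;\sfV\;\sfR_\omega(v)^\dagger\,,
\ee
where $\sfV P_\lam=\sfV_\lam P_\lam$ and
\be\label{eq:V}
 \sfV_\lam=\Exp\left[-\omega\,\frac{h_2\big[(1-q_3)x_\lam\big]}{(1-q_1)(1-q_2)(1-q_3)}\right].
\ee
Equivalently, $\sfV_\vac=\Exp[-\omega/\gamma]$ and $\sfV_{\lam+x}=\sfv_\lam(x)\,\sfV_\lam$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:SW}}
We first check that the two descriptions of $\sfV$ agree. Put $\Gamma=\prod_i(1-q_i)$ and $\phi=(1-q_3)x_\lam$. Adding the box $x$ replaces $\phi$ by $\phi-\Gamma x$, and
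\[
 h_2[\phi-\Gamma x]=h_2[\phi]-\Gamma x\phi+x^2e_2[\Gamma]\,,\qquad
 e_2[\Gamma]=-\Gamma\,(1+q_1+q_2+q_3)\,.
\]
So \eqref{eq:V} is multiplied by $\Exp[\omega x\phi+\omega x^2(1+q_1+q_2+q_3)]=\sfv_\lam(x)$.

From now on we \emph{define} $\sfV$ by \eqref{eq:SW}. Its entries are power series in $u$ and $v$. We show that it is diagonal and that it satisfies the stated recursion.

\subsubsection{The middle factor is diagonal}
Let $\sfH'=\sfn_--u\,\sfa_0-v\,\sfb_0$. The adjoints of \eqref{eq:r1} and \eqref{eq:r3} with $j=1$ read
\[
 \sfF_1(v)(\sfn_--v\,\sfb_0)=\sfn_-\,\sfF_1(v)\,,\qquad
 \sfF_1(v)\,\sfa_0=(\sfa_0+v\,\sfn_+)\,\sfF_1(v)\,.
\]
Hence $\sfF_1(v)\,\sfH'=\sfH_\omega(u)\,\sfF_1(v)$. Taking the adjoint and exchanging $u$ with $v$ gives $\sfH'\,\sfE_1(u)=\sfE_1(u)\,\sfH_\omega(v)^\dagger$. Together,
\[
 \sfH_\omega(u)\,\sfF_1(v)\,\sfE_1(u)=\sfF_1(v)\,\sfE_1(u)\,\sfH_\omega(v)^\dagger\,.
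\]
By \eqref{eq:diag}, $\sfV$ commutes with $\sfH^\circ$, and so it is diagonal.

\subsubsection{The vacuum eigenvalue}
The specialization formula \cite[Ch.~VI, (6.17)]{Mac} implies $\sfE_1(u)\cdot1=\sfE(-u)^{-1}\cdot1$. Taking the vacuum entry of \eqref{eq:SW}, we find
\[
 \sfV_\vac=\big\langle\sfE(-tv)^{-1}\cdot1,\ \sfE(-u)^{-1}\cdot1\big\rangle_{q,t}
 =\exp\sum_{k\geq1}\frac{(t\omega)^k}{k(1-q^k)(1-t^k)}=\Exp[-\omega/\gamma]\,.
\]

\subsubsection{Adding a box}
Consider $\sfS=\sfE_1(u)\,\sfD\,\sfF_1(v)$. By \eqref{eq:SW} and \eqref{eq:dehn},
\be\label{eq:S2}
 \sfS^2=\sfR_\omega(u)\;\sfD^2\,\sfV\;\sfR_\omega(v)^\dagger\,.
\ee
We move $\sfb_0$ through the three factors of $\sfS$:
\[
\begin{gathered}
 \sfb_0\,\sfE_1(u)=\sfE_1(u)(\sfb_0+u\,\sfn_+)\,,\qquad
 (\sfb_0+u\,\sfn_+)\,\sfD=u\,\sfD\,(\sfn_++v\,\sfb_2)\,,\\
 (\sfn_++v\,\sfb_2)\,\sfF_1(v)=\sfF_1(v)\,\sfn_+\,.
\end{gathered}
\]
The first identity is \eqref{eq:r3} and the last is the adjoint of \eqref{eq:r2}. Thus $\sfb_0\,\sfS=u\,\sfS\,\sfn_+$. Taking the adjoint and exchanging $u$ with $v$ gives $\sfS\,\sfa_0=v\,\sfn_+\sfS$. Therefore $v\,\sfb_0\,\sfS^2=u\,\sfS^2\,\sfa_0$. By \eqref{eq:S2} this becomes
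\[
 v\,\big(\sfR_\omega(u)^{-1}\sfb_0\,\sfR_\omega(u)\big)\,\sfD^2\sfV
 =u\,\sfD^2\sfV\,\big(\sfR_\omega(v)^\dagger\,\sfa_0\,(\sfR_\omega(v)^\dagger)^{-1}\big)\,.
\]
We compare the entries from $\lam$ to $\lam+x$. The degree one part of the bracket on the right is $\sfa_0$. The bracket on the left is given by \eqref{eq:ell2} with $F=1$. Since adding $x$ multiplies the eigenvalue of $\sfD^2$ by $\omega^2x^4$, we get
\[
 v\,u^2\omega x^4\,\sfv_\lam(x)\,\sfV_\lam=u\,\omega^2x^4\,\sfV_{\lam+x}\,.
\]
Hence $\sfV_{\lam+x}=\sfv_\lam(x)\sfV_\lam$, and the proof is complete. \qed

\begin{remark}
Suppose that $\ell(\lam)\leq N$, and put $Y_i=q^{\lam_i}t^{1-i}$. Then $x_\lam=t^{-N}+(1-t^{-1})\sum_iY_i$. Up to a product of functions of the individual $Y_i$, the eigenvalue $\sfV_\lam$ equals
\[
 \prod_{i<j}\frac{(\omega Y_iY_j;q)_\infty\,(q^{-1}\omega Y_iY_j;q)_\infty}
 {(t^{-1}\omega Y_iY_j;q)_\infty\,(tq^{-1}\omega Y_iY_j;q)_\infty}\,.
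\]
These are the factors attached to the roots $e_i+e_j$. They cancel at $t=q$, so they are invisible in the unrefined theory.
\end{remark}

\subsection{Charges with larger pairing}
The charges $(1,1)$ and $(-1,m-1)$ have pairing $m$. A wall-crossing formula for this pair would express $\sfF_{m-1}(v)\,\sfE_1(u)$ as a product over rays, ordered by slope and starting with $\sfE_1(u)$. Each factor would lie in the commutative subalgebra of its ray, with $u^av^b$ multiplying an element of charge $a(1,1)+b(-1,m-1)$. We only need to know that the part of such a subalgebra of charge $(1,j)$ is spanned by $\sfa_j$. For $m=1$ such a formula is the five-term relation \cite{GM}, and for $m=2$ it is Theorem~\ref{thm:SW}.

\begin{proposition}\label{prop:wild}
For $m\geq3$ there is no such formula.
\end{proposition}
\begin{proof}
All factors after the first would be $1+O(v)$. So the coefficient of $u^2v$ in $\sfE_1(u)^{-1}\sfF_{m-1}(v)\,\sfE_1(u)$ would be a multiple of $\sfa_{m+1}$. Since $\sfE_1(u)=\sfR_0(u)$, this coefficient is computed by \eqref{eq:ell} with $\omega=0$ and $F=z^{m-1}$. Relative to $\sfa_0$, its entries are
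\[
 x^3\,h_{m-2}\big[(1-q_3)x_\lam+(q_1+q_2+q_3)x\big]\,.
\]
Take $\lam=(k)$ and $x=q_2$, so that $x_\lam=q_2+(1-q_2)q^k$. The result is a polynomial in $q^k$ of degree $m-2$, with leading coefficient $q_2^3\,h_{m-2}[(1-q_2)(1-q_3)]\neq0$. It therefore depends on $k$, whereas the relative entry $x^{m+1}$ of $\sfa_{m+1}$ does not.
\end{proof}

\section{Orthogonal polynomials of \texorpdfstring{$q,t$}{q,t}-matrix models}
\label{sec:models}

\subsection{Definition of the models}
We consider the weights which satisfy
\be\label{eq:pearson}
 \frac{w(z)}{w(q^{-1}z)}=\frac{M^+(z)}{M^-(z)}\,,\qquad
 M^\pm(z)=m_0+m_1^\pm z+m_2^\pm z^2\,,
\ee
with a common constant term $m_0$ and with $(m_2^+,m_2^-)\neq(0,0)$. All ten weights of \cite{CM} are of this form. For those with a free Fayet--Iliopoulos parameter $r$, we multiply the polynomials $M^\pm$ of \cite{CM} by $z$, so that $m_0=0$.

Let $T_i$ be the shift $x_i\mapsto qx_i$, and put
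\be
 A_i^\pm=\prod_{j\neq i}\frac{t^{\pm1}x_i-x_j}{x_i-x_j}\,,\qquad
 \phi_i^+=\frac{M^+(qx_i)}{q\,x_i^2}A_i^+\,,\qquad
 \phi_i^-=\frac{M^-(x_i)}{x_i^2}A_i^-\,.
\ee
If $\rho$ is the density in \eqref{eq:average} multiplied by $x_1\cdots x_N$, then $T_i(\rho\phi_i^-)=\rho\phi_i^+$. The vanishing of total $q$-derivatives therefore takes the form
\be\label{eq:vir}
 \Big\langle\sum_{i=1}^N\big(\phi_i^+T_i-\phi_i^-\big)h_i\Big\rangle^w=0\,.
\ee
Here $h_1$ is any polynomial which is divisible by $x_1$ and symmetric in the other variables, and $h_i$ is obtained from it by exchanging $x_1$ and $x_i$. These are the $q,t$-Virasoro constraints of \cite[Lemma~4.1]{CM}. Apart from $\ev{1}^w=1$, they are the only property of the integral that we use.

The constraints are invariant under
\be\label{eq:inversion}
 \big(q,\,t,\,M^\pm(z)\big)\mapsto\big(q^{-1},\,t^{-1},\,q^{-1}M^\mp(qz)\big)\,,
\ee
and so are the Macdonald polynomials. We may thus assume that $m_2^-\neq0$, and we normalize $m_2^-=1$. Put $Q=t^N$ and $\bQ=qt^{-1}Q$, and define
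\be
 M^-(z)=(z-\xi)(z-\xi')\,,\qquad \beta=\bQ\,m_1^+\,,\qquad\omega=\bQ^2m_2^+\,,
\ee
\be
 g(z)=\xi'+\beta z+\omega\xi z^2\,,\qquad \tilde g(z)=\xi+\beta z+\omega\xi'z^2\,.
\ee
Table~\ref{tab} lists these data. The models (SI.2), (SI.4) and (SI.6) are taken by \eqref{eq:inversion} to (SI.1), (SI.3) and (SI.5), respectively.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
 model & $\xi$ & $\xi'$ & $\beta$ & $\omega$\\ \hline
 (SI.1) & $0$ & $0$ & $q^{1/2}r\bQ$ & $0$\\
 (SI.3) & $0$ & $u_1^{-1}$ & $-r\bQ/u_1$ & $0$\\
 (SI.5) & $u_1^{-1}$ & $u_2^{-1}$ & $0$ & $0$\\
 (SI.7) & $0$ & $u_1^{-1}$ & $-r\bQ/u_1$ & $r\bQ^2v_1/u_1$\\
 (SI.8) & $0$ & $u_1^{-1}$ & $0$ & $-q^{-1/2}r\bQ^2/u_1$\\
 (SI.9) & $0$ & $0$ & $q^{1/2}r\bQ$ & $-q^{1/2}r\bQ^2v_1$\\
 (SI.10) & $u_1^{-1}$ & $u_2^{-1}$ & $-\bQ(v_1+v_2)/(u_1u_2)$ & $\bQ^2v_1v_2/(u_1u_2)$
\end{tabular}
\vspace{8pt}
\caption{The models of \cite{CM}, with masses $u_a$, $v_a$.}
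\label{tab}
\end{table}

The difference operator
\be\label{eq:A}
 \cA=\sum_{i=1}^N\Big(\phi_i^+\,(T_i-1)+\phi_i^-\,(T_i^{-1}-1)\Big)
\ee
is the restriction to $N$ variables of an operator on $\Lambda$, which we also denote by $\cA$. As shown in Appendix~\ref{app}, it is given by
\be\label{eq:Abos}
 Q(1-t^{-1})\,\Delta^+(Q)\,\cA\,\Delta^+(Q)^{-1}
 =1-q_3\omega-\big(x_0^-+m_1^-x_1^-+m_0x_2^-\big)+q_3\omega\,x_0^+-q^{-1}\beta\gamma\,\sfb_0\,.
\ee
We put $\hat\sfA^w=Q(1-t^{-1})\cA^\perp$. Taking the adjoint of \eqref{eq:Abos} and expanding with \cite[Corollary~C.1]{CM} shows that this is the recursion operator of \cite{CM}.

\begin{theorem}\label{thm:models}
Let $\omega$ be generic, and define
\be\label{eq:G}
 \hG_w=\Delta^+(Q)\;\sfE(\xi)\;\sfC_g\,
 \Big(\sfE_0(1)\,\sfE_2(\omega)\,\sfE_4(\omega^2)\cdots\Big)\,\sfC_g^{-1}\;\Delta^+(Q)^{-1}\,.
\ee
\begin{enumerate}[label=\rm(\roman*)]
\item The recursion operator is
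\be\label{eq:conj}
 \hat\sfA^w=\hG_w\Big((1-x_0^-)-q_3\omega\,(1-x_0^+)\Big)\hG_w^{-1}\,.
\ee
\item The functions $\sfW_\lam^w=(\hG_w^\perp)^{-1}P_\lam=P_\lam+(\text{lower degree terms})$ satisfy
\be\label{eq:orth}
 \ev{\sfW^w_\lam\,\sfW^w_\mu}^w=b_\lam^{-1}K^w_\lam\,\delta_{\lam,\mu}\,.
\ee
\item The norms are
\be\label{eq:norm}
 K_\lam^w=\frac{\sfV_\lam}{\sfV_\vac}\prod_{\chi\in\lam}
 t^{-1}\chi\,(1-Q\chi)(\omega\chi-Q)\,g(\chi)\,\tilde g(\chi)\,.
\ee
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:models}}
We write $\Delta=\Delta^+(Q)$, $\sfR=\sfR_\omega(1)$ and $f(z)=g(z)/z$, so that
\[
 \hG_w=\Delta\,\sfE(\xi)\,\sfC_f\,\sfR\,\sfC_f^{-1}\Delta^{-1}\,.
\]
Operator identities may be checked for generic $Q$ and $g$, since the entries are polynomial in these data.

\subsubsection{Proof of (i)}
The operator $\sfE(\xi)^\perp$ is the shift $p_k\mapsto p_k+\xi^k/(1-t^k)$. Conjugation by it multiplies $x^-(z)$ by $(1-\xi z)^{-1}$ and $x^+(z)$ by $1-t^{-1}\xi z$, and it fixes $\sfb_0$. The bracket in \eqref{eq:Abos} is the constant term of $(1-\xi z)(1-\xi'z)\,x^-(z)$. After conjugation, the right-hand side of \eqref{eq:Abos} therefore becomes
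\[
 1-q_3\omega-(x_0^--\xi'x_1^-)+q_3\omega\,(x_0^+-t^{-1}\xi\,x_1^+)-q^{-1}\beta\gamma\,\sfb_0\,.
\]
By \eqref{eq:modes} and $\sfb[f]=t\,\sfa[f]^\perp$, this is equal to
\[
 1-q_3\omega+q_3\gamma\,\big(\sfH^\circ-\sfa[f]\big)^\perp\,.
\]
By \eqref{eq:diag}, $\sfH^\circ-\sfa[f]=\sfC_f\,\sfH_\omega(1)\,\sfC_f^{-1}$ is the conjugate of $\sfH^\circ$ by $\sfC_f\,\sfR\,\sfC_f^{-1}$. Taking adjoints gives \eqref{eq:conj}.

\subsubsection{Proof of (ii)}
For symmetric polynomials $f_1,f_2$, put $h_i=f_1\,T_i^{-1}f_2-f_2\,T_i^{-1}f_1$. This polynomial is divisible by $x_i$, and
\[
 f_2\,\cA f_1-f_1\,\cA f_2=\sum_{i=1}^N\big(\phi_i^+T_i-\phi_i^-\big)h_i\,.
\]
By \eqref{eq:vir}, the operator $\cA$ is symmetric for the form $\ev{f_1f_2}^w$. By (i), the $\sfW^w_\lam$ are eigenfunctions of $\cA$ with distinct eigenvalues. Hence they are orthogonal.

\subsubsection{Proof of (iii)}
Define $K^w_\lam$ by \eqref{eq:orth}, so that $K_\vac^w=1$. We evaluate $\ev{p_1\sfW^w_\lam\sfW^w_{\lam+x}}^w$ in two ways, expanding either $p_1\sfW^w_\lam$ or $p_1\sfW^w_{\lam+x}$ in the basis $\sfW^w_\mu$. Since $p_1=(1-q)\sfa_0$ and $p_1^\perp=(1-q)t^{-1}\sfb_0$, the result is
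\be\label{eq:ratio}
 K^w_{\lam+x}=t^{-1}\,\frac{[P_{\lam+x}]\,\hG_w^{-1}\sfb_0\,\hG_wP_\lam}{[P_{\lam+x}]\,\sfa_0P_\lam}\;K_\lam^w\,.
\ee
We now conjugate $\sfb_0$ by the factors of $\hG_w$ in turn. Conjugation by $\Delta$ gives $\sfb_0-Q\,\sfb_1$. Conjugation by $\sfE(\xi)$ adds $-Q\xi\,\sfn_+$ and a constant, by \eqref{eq:r3}. Conjugation by $\sfC_f$ then gives
\[
 \sfb[F]-Q\xi\,\sfn_++\text{const}\,,\qquad F(z)=(1-Qz)f(z)\,.
\]
Next we conjugate by $\sfR$, assuming for the moment that $\omega\neq0$. The coefficient of $z^2$ in $F$ is $-Q\omega\xi$, so the last term of \eqref{eq:ell2} contributes $Q\xi x/e(x)$. The term $-Q\xi\,\sfn_+$ contributes $-Q\xi x/e(x)$, and the two cancel. The final conjugation, by $\sfC_f^{-1}\Delta^{-1}$, multiplies the entry by $F(x)$. The fraction in \eqref{eq:ratio} is therefore
\[
 \omega x^4\,F(x)\,F\big(1/(\omega x)\big)\,\sfv_\lam(x)
 =x\,(1-Qx)(\omega x-Q)\,g(x)\,\tilde g(x)\,\sfv_\lam(x)\,.
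\]
By continuity this also holds at $\omega=0$. Since $\sfv_\lam(x)=\sfV_{\lam+x}/\sfV_\lam$, we obtain \eqref{eq:norm}. \qed

\subsection{Consequences}
An operator of the form $1+(\text{degree raising terms})$ which satisfies \eqref{eq:conj} is unique. When $\omega=0$, the product in \eqref{eq:G} has a single factor, and $\hG_w$ is the gauge transformation found in \cite{CM}. Together with \eqref{eq:inversion}, Theorem~\ref{thm:models} thus proves the conjecture of \cite{CM} for (SI.1)--(SI.6).

For the big $q$-Jacobi model (SI.10), the operator sought in \cite{CM} is
\be
 \hG_B=\Delta^+(Q)\;\sfE(u_1^{-1})\;\sfC\,
 \Big(\sfE_0(u_2^{-1})\,\sfE_2(\omega u_2^{-1})\,\sfE_4(\omega^2u_2^{-1})\cdots\Big)\,
 \sfC^{-1}\,\Delta^+(Q)^{-1}\,,
\ee
where $\sfC=\Delta^+(\bQ v_1/u_1)\,\Delta^+(\bQ v_2/u_1)$.

\begin{corollary}
Let $\hat K^w$ be the diagonal operator with eigenvalues \eqref{eq:norm}. Then
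\be\label{eq:CMM}
 \ev{f_1f_2}^w=\big\langle f_1,\ \hG_w\,\hat K^w\,\hG_w^\perp f_2\big\rangle_{q,t}
\ee
for all $f_1,f_2\in\Lambda$, and
\be\label{eq:SI}
 \sum_\lam b_\lam\ev{P_\lam}^wP_\lam=\hG_w\cdot1
 =\Delta^+(Q)\,\sfE(\xi)\,\sfC_g\,\Delta^+(\omega)^{-1}\,\sfE(1)\cdot1\,.
\ee
\end{corollary}
\begin{proof}
Equation \eqref{eq:CMM} restates \eqref{eq:orth}. For \eqref{eq:SI}, take $f_2=1$ and use \eqref{eq:vacuum}.
\end{proof}

For $\xi=0$, equation \eqref{eq:SI} is the superintegrability formula of the model. The denominator $\Delta^+(\omega)$ which appears in the last four models of \cite{CM} is thus the vacuum value of the infinite product.

\section{Koornwinder polynomials}
\label{sec:K}

\subsection{Interpolation polynomials}
We recall some facts from \cite{Ok,Ra}, in the normalization of \cite{Ra}. Partitions in this section have at most $N$ parts, and $Q$, $\bQ$ are as above. A Laurent polynomial in $x_1,\dots,x_N$ is called \emph{invariant} if it is preserved by permutations and inversions of the variables.

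The interpolation polynomials $P^*_\mu(x;s)$ with $|\mu|\leq d$ form a basis of the invariant polynomials of degree at most $d$. The top degree part of $P^*_\mu(x;s)$ is $P_\mu(x)$. Write $P^*_\mu(\lam;s)$ for its value at $x_i=sq^{\lam_i}t^{N-i}$. For generic $s$, this value vanishes unless $\mu\subseteq\lam$, and it is nonzero for $\mu=\lam$.

Let $\cK_\lam(x)$ be the monic Koornwinder polynomial \cite{Ko} with generic parameters $t_0,\dots,t_3$. Put $\hat t_0=(t_0t_1t_2t_3/q)^{1/2}$, and let $k_\lam$ be the value of $\cK_\lam$ at $x_i=t_0t^{N-i}$. The binomial formula states that
\be\label{eq:binomial}
 \cK_\lam(x)=\sum_{\mu\subseteq\lam}
 \frac{P^*_\mu(\lam;\hat t_0)}{P^*_\mu(\mu;\hat t_0)}\,\frac{k_\lam}{k_\mu}\,P^*_\mu(x;t_0)\,.
\ee
The product of the evaluation formulas for $k_\lam$ and $P^*_\lam(\lam;\hat t_0)$ is
\be\label{eq:eval}
 b_\lam\,k_\lam\,P^*_\lam(\lam;\hat t_0)=\prod_{\chi\in\lam}
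 \frac{t^2\,(1-Q\chi)}{qQ^2t_0\hat t_0\,\chi^2}\prod_{i=1}^3\big(1-t_0t_it^{-1}Q\chi\big)\,.
\ee

\subsection{Operator formulas}
Let $\cI$ be the linear isomorphism $P_\mu\mapsto P^*_\mu(x;t_0)$ from symmetric polynomials in $N$ variables to invariant Laurent polynomials. Put
\be
 \omega_s=q^{-1}s^2\bQ^2\,,\qquad
 F(z)=-\frac{t\,(1-Qz)}{t_0Q\,z^2}\prod_{i=1}^3\big(1-t_0t_it^{-1}Qz\big)\,,
\ee
and
\be
 \Pi(y;x,s)=\prod_{i=1}^N\frac{(yst^{N-i};q)_\infty\,(ys^{-1}t^{i-N};q)_\infty}{(yx_i;q)_\infty\,(yx_i^{-1};q)_\infty}\,.
\ee
The Taylor coefficients of $\Pi(y;x,s)$ in $y$ generate the ring of invariant polynomials. All the operators below preserve the span of the $P_\lam$ with more than $N$ parts, so they act in $N$ variables.

\begin{theorem}\label{thm:K}
\begin{enumerate}[label=\rm(\roman*)]
\item The values of the interpolation polynomials are
\be\label{eq:interp}
 P^*_\mu(\lam;s)=P^*_\lam(\lam;s)\;[P_\lam]\,\sfR_{\omega_s}(-s\bQ)^{-1}P_\mu\,.
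\ee
\item With $\hat\omega=\omega_{\hat t_0}$, the Koornwinder polynomials are
\be\label{eq:Koorn}
 \cK_\lam=\cI\,(\hG_K^\perp)^{-1}P_\lam\,,\qquad
 \hG_K=\sfC_F\,\Big(\sfE_1(1)\,\sfE_3(\hat\omega)\,\sfE_5(\hat\omega^2)\cdots\Big)\,\sfC_F^{-1}\,.
\ee
\item Under $\cI$, multiplication by $\Pi(y;x,t_0)$ corresponds to the operator
\be\label{eq:mult}
 \Delta^-\big(y/(t_0\bQ)\big)^{-1}\;\sfE(y)\;\Delta^+\big(yt_0\bQ/q\big)\,.
\ee
The operator which multiplies $\cK_\lam$ by the value of $\Pi(y;x,\hat t_0)$ at $x_i=\hat t_0q^{\lam_i}t^{N-i}$ corresponds to
\be\label{eq:vD}
 \Big(\sfC_F\;\sfB_{\hat\omega}\big(y/(\hat t_0\bQ);1\big)\;\sfC_F^{-1}\Big)^\perp\,.
\ee
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon(x)=\sum_i(x_i+x_i^{-1})$, and let $\varepsilon(\mu)$ be its value at $x_i=sq^{\mu_i}t^{N-i}$. The polynomial $(\varepsilon(x)-\varepsilon(\mu))P^*_\mu(x;s)$ has degree $|\mu|+1$ and vanishes at all $\lam$ with $|\lam|\leq|\mu|$. It is thus a combination of the $P^*_\nu$ with $|\nu|=|\mu|+1$. Comparing top degree parts shows that the coefficients are those of $p_1P_\mu$. Adding a box $\chi$ to $\mu$ increases $\varepsilon(\mu)$ by $\frac{1-q}{s\bQ}(\chi^{-1}-\omega_s\chi)$. Hence, in the basis $P^*_\mu(x;s)$, multiplication by $\varepsilon$ is the operator
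\[
 \text{const}+\frac{1-q}{s\bQ}\,\sfH_{\omega_s}(-s\bQ)\,.
\]
It follows that the functional $P_\mu\mapsto P^*_\mu(\lam;s)$ is a left eigenvector of $\sfH_{\omega_s}(-s\bQ)$, with the eigenvalue that $\sfH^\circ$ has on $P_\lam$. By \eqref{eq:diag} it is a multiple of $[P_\lam]\,\sfR_{\omega_s}(-s\bQ)^{-1}$. Evaluating on $P_\lam$ fixes the multiple and proves (i).

For (ii), insert \eqref{eq:interp} with $s=\hat t_0$ into \eqref{eq:binomial}, and use
\[
 [P_\lam]\,A\,P_\mu=\frac{b_\lam}{b_\mu}\,[P_\mu]\,A^\perp P_\lam\,.
\]
We obtain $\cK_\lam=\cI\,\sfC^{-1}\big(\sfR_{\hat\omega}(-\hat t_0\bQ)^\perp\big)^{-1}\sfC\,P_\lam$, where $\sfC$ is the diagonal operator with eigenvalues \eqref{eq:eval}. Since $\sfR_\omega(u)=u^{\hD}\sfR_\omega(1)u^{-\hD}$ and $\sfC\,(-\hat t_0\bQ)^{\hD}=\sfC_F$, this is \eqref{eq:Koorn}.

For (iii), observe that the value of $\Pi(y;x,s)$ at $x_i=sq^{\lam_i}t^{N-i}$ is
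\[
 \prod_{\chi\in\lam}\frac{1-\omega_sy'\chi}{1-y'\chi^{-1}}\,,\qquad y'=\frac{y}{s\bQ}\,.
\]
By (i) and \eqref{eq:baxter}, the operator $\sfB_{\omega_s}(y';-s\bQ)$ multiplies the functional of evaluation at $\lam$ by this number. These functionals separate the invariant polynomials, and for $s=t_0$ the operator is \eqref{eq:mult}. This proves the first statement. The second follows from (ii) and \eqref{eq:baxter} with $s=\hat t_0$.
\end{proof}

\begin{remark}
The operators which act on $\cK_\lam$ by invariant polynomials in $\hat t_0q^{\lam_i}t^{N-i}$ form the commutative algebra of van Diejen \cite{vD}. Together with multiplication by invariant polynomials, they generate the bispectral algebra of the Koornwinder polynomials. Part (iii) realizes this entire algebra by operators of type $A$, with no infinite products involved. Formula \eqref{eq:mult} is an operator form of a Pieri identity of the kind obtained in \cite{Ra}.
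\end{remark}

\appendix

\section{Difference operators in terms of power sums}
\label{app}

We prove \eqref{eq:Abos}. Put $\cD_k^\pm=\sum_ix_i^{-k}A_i^\pm(T_i^{\pm1}-1)$. With $m_2^-=1$, the operator \eqref{eq:A} is
\be\label{eq:Aparts}
 \cA=\cD_0^-+q\,m_2^+\cD_0^++m_1^-\cD_1^-+m_1^+\cD_1^++m_0\big(q^{-1}\cD_2^++\cD_2^-\big)\,.
\ee
Partial fractions give
\[
 \sum_{i=1}^N\frac{A_i^\pm}{1-zx_i}=\frac1{1-t^{\pm1}}
 \Big(1-Q^{\pm1}\exp\sum_{k\geq1}(1-t^{\mp k})z^k\frac{p_k}k\Big)\,,
\]
and $T_i^{\pm1}$ acts by $p_k\mapsto p_k-(1-q^{\pm k})x_i^k$. Taking constant terms in $z$, we find
\[
 \cD_0^\pm=\frac{Q^{\pm1}(1-x_0^\pm)}{1-t^{\pm1}}\,,\qquad
 \cD_1^\pm=-\frac{(1-q^{\pm1})\,\partial_{p_1}+Q^{\pm1}x_1^\pm}{1-t^{\pm1}}\,.
\]
By \eqref{eq:modes}, and with $\Delta=\Delta^+(Q)$, the second formula is equivalent to
\be\label{eq:D1}
 \Delta\,\cD_1^+\Delta^{-1}=\frac{\gamma}{1-t}\,\sfb_0=\frac{q-1}{1-t}\,\partial_{p_1}\,,\qquad
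 \Delta\,\cD_1^-\Delta^{-1}=-\frac{x_1^-}{Q(1-t^{-1})}\,.
\ee

For the last term of \eqref{eq:Aparts} we claim that
\be\label{eq:D2}
 [\cD_1^+,\cD_1^-]=(q-1)\big(q^{-1}\cD_2^++\cD_2^-\big)\,.
\ee
Indeed, $\sum_ix_i^{-1}A_i^\pm=\sum_ix_i^{-1}$, so that $\cD_1^\pm=\sum_ix_i^{-1}A_i^\pm T_i^{\pm1}-\sum_ix_i^{-1}$. In the commutator, the terms containing $T_iT_j^{-1}$ with $i\neq j$ cancel, because $A_i^+\,T_i(A_j^-)=A_j^-\,T_j^{-1}(A_i^+)$. The coefficients of $T_i^{\pm1}$ agree with those on the right of \eqref{eq:D2}. The two sides thus differ by a multiplication operator. Both annihilate $1$, so they are equal.

Since $[\partial_{p_1},x_1^-]=(1-t)x_2^-$, equations \eqref{eq:D1} and \eqref{eq:D2} give
\[
 \Delta\big(q^{-1}\cD_2^++\cD_2^-\big)\Delta^{-1}=-\frac{x_2^-}{Q(1-t^{-1})}\,.
\]
Substituting these formulas in \eqref{eq:Aparts} proves \eqref{eq:Abos}.

\end{document}
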